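# Anticanonical cylinders in weighted del Pezzo hypersurfaces, and smooth K-unstable Fano varieties without cylinders

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over ℂ. A *cylinder* in a variety $X$ is an open subset isomorphic to $Z\times\mathbb A^1$ with $Z$ affine. It is *anticanonical polar* if its complement is the support of an effective divisor $D\sim_{\mathbb Q}-K_X$. Cheltsov, Park, Prokhorov and Zaidenberg conjectured that a klt Fano variety without such a cylinder is K-polystable [CPPZ, Conjecture 1.32].

**Known results.** Kim, Kim and Won [KKW1] disproved this with singular surfaces. They showed that the members of 35 one-parameter series of quasi-smooth well-formed del Pezzo hypersurfaces have no anticanonical polar cylinder when the parameter exceeds 2. Infinitely many of these are K-unstable.

Non-existence of such cylinders is also known for:

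- smooth del Pezzo surfaces of degree at most 3 (see [CPW]);
- Fano varieties with $\alpha\ge1$ [CPPZ];
- del Pezzo hypersurfaces of index one [KKW2];
- the surfaces associated with rigid Pham–Brieskorn threefolds [CD].

The subject is surveyed in [DKKW]. Jeong, Kim and Won [JKW] recently listed all quasi-smooth well-formed del Pezzo hypersurfaces, including families with several parameters, and determined their K-stability. To my knowledge, the cylinder problem for this class remained open, and no smooth counterexample to the conjecture was known.

**New results.** The first theorem solves the cylinder problem for the whole class.

**Theorem A.** *Let $X\subset\mathbb P(a_0,a_1,a_2,a_3)$ be a quasi-smooth well-formed hypersurface of degree $d<\sum a_i$. Then $X$ contains an anticanonical polar cylinder if and only if $d=a_i$ for some $i$, or $d=a_i+a_j$ for some $i\ne j$.*

The "if" part is known, and I recall the converse as a conjecture of the authors of [KKW2] and [DKKW]. The proof below uses no classification.

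Together with [JKW], Theorem A determines all counterexamples to the conjecture of [CPPZ] in this class. For example, every quasi-smooth
$$X_{2nb}\subset\mathbb P(2,b,nb-1,nb),\qquad b\ge3\text{ odd},\ n\ge2,$$
has no anticanonical polar cylinder, and is K-unstable by [JKW, Theorem 2(4)].

The second theorem removes the singularities and excludes all cylinders.

**Theorem B.** *For every $n\ge4$ there is a smooth K-unstable Fano $n$-fold that is not ruled. In particular, it contains no cylinder at all.*

The case $n=4$ relies on the preprint [KKPY]; the cases $n\ge5$ use only published results. The conjecture holds for smooth surfaces. I do not settle it for smooth threefolds.

## 2. Tools

Weighted projective spaces and quasi-smooth hypersurfaces are regarded as orbifolds, that is, as quotient stacks of their punctured cones. Put $H=\mathcal O(1)$. Divisors have rational coefficients, and $A(v)$ denotes log discrepancy.

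At a point $p$ with stabilizer $\mu_r$, local notions refer to the smooth orbifold chart. Thus a local intersection number $(C\cdot C')_p$ contributes $(C\cdot C')_p/r$ to $C\cdot C'$. If $v$ is monomial with weights $\alpha,\beta$, and $C,C'$ are effective without common components, then
$$(C\cdot C')_p\ge \frac{v(C)v(C')}{\alpha\beta}.\tag{1}$$

The next lemma is an equivariant form of a result of Varchenko.

**Lemma 1.** *Let $D$ be an effective $\mu_r$-invariant divisor on a smooth surface germ, with coefficients at most 1, that is not log canonical (lc). There are semi-invariant coordinates $\xi,\eta$ and a rational $s\ge1$ with the following properties, where $\nu_k$ is the monomial valuation with weights $(1,k)$:*

*(a) $\nu_s(D)>1+s$;*

*(b) for $1\le k<s$, the factor $\eta$ has exponent greater than 1 in the $\nu_k$-initial form of $D$.*

*Proof.* If $\operatorname{mult}D>2$, take $s=1$. Otherwise use the following observation. Every initial form of $D$ is non-lc by semicontinuity. So if $\nu_k(D)\le1+k$, the $\nu_k$-initial form has a factor of exponent greater than 1.

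For $k=1$ this factor is unique, hence semi-invariant; call it $\eta$. The exponent of $\eta$ is the right derivative of the concave function $k\mapsto\nu_k(D)$. Increase $k$ to the first value $s$ where this exponent is at most 1. If (a) holds, stop.

If not, consider a factor of exponent greater than 1 at $s$. It is not $\eta$. It is not $\xi$, since the left derivative exceeds 1 and $\nu_s(D)\le1+s$. By degree it is $\eta-\lambda\xi^s$ with $s$ an integer, and it is unique. Take it as the new $\eta$ and continue. An infinite process would produce a formal branch of $D$ with coefficient greater than 1. ∎

We have $\nu_k\ge(k/j)\nu_j$ for $k\le j$. Also, by (b),
$$\nu_k(\Omega)>k\tag{2}$$
whenever $k<s$ and $\Omega$ is obtained from $D$ by deleting components whose $\nu_k$-initial forms are prime to $\eta$.

**Lemma 2.** *Let $Z$ be $X$ or a weighted projective plane, with $-K_Z=I_ZH$. Let $\Delta\equiv\delta H$ be nonzero and effective, with coefficients at most 1. Let $n\ge\delta-I_Z$ be an integer, $\varphi$ a germ at $p$ of weight $n$ modulo $r$, and $v$ a divisorial valuation centred at $p$. Then some form $P$ of degree $n$ (zero if $n<0$) satisfies*
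$$v(\varphi-P)\ge v(\Delta)-A(v).$$

*Proof.* For small $\varepsilon>0$, the multiplier ideal $\mathcal J=\mathcal J((1-\varepsilon)\Delta)$ has finite cosupport. Orbifold Nadel vanishing [DK, §6] gives $H^1(\mathcal J(n))=0$. So $\varphi-P\in\mathcal J_p$ for some $P$. Since $v$ is discrete, the inequality follows. ∎

**Corollary 3.** *Let $\Delta$ be effective on $\mathbb P(r,a,b)$. Suppose that at $(1:0:0)$ it dominates an effective non-lc germ with coefficients at most 1. Then $\deg\Delta>a+b$.*

*Proof.* Otherwise truncate the coefficients of $\Delta$ at 1 and apply Lemma 2 with $\varphi=1$ and $n=-r$. ∎

## 3. From a cylinder to a divisor with small coefficients

Write $X=\{f=0\}$ and $I=\sum a_i-d$, so that $-K_X=IH$.

If $d$ is a weight or a sum of two weights, then in suitable coordinates $f=x_3$ or $f=x_2x_3+h(x_0,x_1)$; see [JKW, Lemma 3.1]. In both cases $X\cap\{x_1x_2\neq0\}\cong\mathbb G_m\times\mathbb A^1$ is an anticanonical polar cylinder.

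**Until the end of §5, assume that $d\ne a_i$ and $d\neq a_i+a_j$ for $i\ne j$, and that $X$ has an anticanonical polar cylinder.** We derive a contradiction, using the following facts in any homogeneous coordinates.

- Any three weights are coprime, and the gcd of any two divides $d$.
- For every variable $z$, quasi-smoothness gives a monomial $z^n$ or $z^nz'$ of $f$ with $n\ge2$. We call it a *$z$-monomial*. So all weights are at most $d/2$, and at most one equals $d/2$.
- Coordinate hyperplane sections are reduced, since $f=P^2Q+zR$ would be singular along $P=z=R=0$.

**Lemma 4.** *There is an effective non-lc divisor $D=N+\varepsilon M\equiv IH$ such that no hypersurface section of $X$ is supported in $N$. The curve $M$ is irreducible, and $H\cdot M$ can be made arbitrarily large with $\operatorname{Supp}N$ fixed.*

*Proof.* We use the convexity idea of [CPW]. Since $X$ is rational, the cylinder $U$ defines a pencil $\mathcal L$. Resolving it gives a $\mathbb P^1$-fibration with a section $E$ at infinity. Suppose an effective anticanonical divisor meets $U$ only in fibres. Intersecting with a general fibre shows that $E$ has coefficient 2 in its crepant pullback.

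The complement of $U$ contains a member of $\mathcal L$. So there is such a divisor $N+\mu L$ with $\mu>0$ and $L\in\mathcal L$ general. If $N$ supports a hypersurface section, subtract the largest possible multiple of that section and rescale. This removes a component of $N$, so the process stops.

Fix a very ample $kH$. Let $M$ be a general member of the system spanned by $n\mathcal L+|kH|$. It is irreducible, and $\operatorname{ord}_EM\ge n\operatorname{ord}_EL$. Rescale $N+(\mu/n)M$ to the class $IH$. For large $n$, the result is non-lc along $E$. ∎

Fix $D$ with $H\cdot M$ very large, so that $\varepsilon$ is very small. In particular:

$(*)$ *Every hypersurface section of degree at most $d$ has a component outside $\operatorname{Supp}D$.*

**Lemma 5.** *Let $\pi_i$ be the projection forgetting $x_i$. The divisor $\pi_{i*}D$ has degree at most $Id/a_i$ and coefficients at most $I/a_i$. The coefficients of $D$ are at most 1.*

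*Proof.* The degree bound follows from $H\cdot\pi_{i*}C\le H\cdot C$.

For the coefficients we adapt Pukhlikov's cone construction. Let $C\subset X$ be a curve mapping with degree $e$ onto a curve $\Gamma$. Let $S$ be the cone over $\Gamma$ in the ambient space, and let $C'\neq C$ be a component of $S\cap X$. We claim that
$$C\cdot C'\ge e\,a_i\,H\cdot C'.\tag{3}$$

On the normalization of $S$, all curves are numerically proportional to $H$, and $H^2=(H\cdot\Gamma)/a_i$. So curves $\tilde C,\tilde C'$ above $C,C'$ satisfy
$$\tilde C\cdot\tilde C'=\frac{a_i(H\cdot C)(H\cdot\tilde C')}{H\cdot\Gamma}\ge e\,a_i\,H\cdot\tilde C'.$$
At each point of $C\cap C'$, extend a local equation of $C\subset X$ to the ambient chart. Its pullback vanishes on $\tilde C$ and not on $\tilde C'$. Hence $\deg(\tilde C'/C')\,C\cdot C'\ge\tilde C\cdot\tilde C'$, which gives (3).

Suppose $\Gamma$ is the image of a component of $N$. Then $M\not\subset S$ for degree reasons, and we can choose $C'$ outside $\operatorname{Supp}D$. By (3),
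$$I\,H\cdot C'=D\cdot C'\ge\operatorname{coeff}_\Gamma(\pi_{i*}D)\,a_i\,H\cdot C'.$$
The remaining curve $\pi_i(M)$ has coefficient at most $d\varepsilon$.

Finally, order the weights increasingly. If $d=2a_3$, then $\pi_3$ is finite on $X$, and $d\ge2a_2+a_0$ gives $I\le a_3$. Otherwise $d\ge2a_3+a_0$ gives $I\le a_1$, and no curve is contracted by all of $\pi_1,\pi_2,\pi_3$. In both cases the coefficients of $D$ are at most 1. ∎

Choose a non-lc point $p$ of $D$, with stabilizer $\mu_r$, and let $\nu=\nu_s$ be given by Lemma 1. Lemma 2 with $\Delta=D$, $\varphi=1$ and $n=r$ gives a form of degree $r$ not vanishing at $p$. Every coordinate that is nonzero at $p$ has weight divisible by $r$, so one of them, say $u$, has weight exactly $r$. Subtracting powers of $u$ from the others, we may assume that $u$ is the only nonzero coordinate of $p$.

Let $w$ be a variable of largest weight with $f_w(p)\ne0$, and call the other two variables $x,y$. Write
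$$\operatorname{wt}(u,x,y,w)=(r,a,b,c).$$
Then $f$ contains $u^mw$ with $m\ge2$, and $x,y$ are local coordinates at $p$. We have
$$d=mr+c,\qquad I=a+b-(m-1)r,\qquad \gcd(a,r)=\gcd(b,r)=1.$$
Absorbing the terms $u^ix$ and $u^iy$ into $u^mw$, we may assume that $T=X\cap\{w=0\}$ is singular at $p$.

## 4. The case $m\ge3$

### 4.1. The weights

Assume $a\le b$. The projection forgetting $w$ is a local isomorphism of charts at $p$. Corollary 3 gives $Id/c>a+b$, which is equivalent to
$$d-a-b<d/m.\tag{4}$$
So $b>d/3>r$ and $a+2b>d$. Also $a<b$, since $a=b$ would give $b\mid d$ and hence $d=a+b$.

The $y$-monomial is therefore $y^2$, $y^2u$ or $y^2w$. In the last case $2b=mr$, so $r\le2$. Then $b-a\ge r$, because $a$ and $b$ are prime to $r$. This contradicts (4), which here reads $b-a+c<r+c/m$. After a change of $u$, we thus have
$$f=\ell y^2+g(u,x,w)y+h(u,x,w),\qquad \ell\in\{1,u\}.$$

We claim that
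$$c\le(m-1)r.\tag{5}$$
Otherwise $d<2c+r$, so the $w$-monomial is $w^2$, or $w^2x$ with $a<r$.

- If it is $w^2$, then $d=2mr$, $\ell=u$ and $2b=(2m-1)r$. So $r=2$, $a\le b-2$ and $d-a-b\ge2r$. This contradicts (4).
- If it is $w^2x$, then (4) gives $a>(\frac12-\frac1m)d$. This forces $m=3$, $d=6r-a$ and $1<r/a<7/6$. Then none of $d,\ d-r,\ d-c,\ d/2,\ (d+r)/2$ is a multiple of $a$. So there is no $x$-monomial.

This proves (5). It follows that $b\ge c$. Hence $b$ is the largest weight, and $I\le b$ by the proof of Lemma 5.

We also need the following bound:
$$\text{if $T$ is reducible, then } I\le 4b/5.\tag{6}$$
Indeed, after a change of $y$, either $y$ divides the equation of $T$, or $\ell=u$ and $u$ divides it. If the $x$-monomial is $x^ny$ or $x^nw$, then $2a\le mr$. By (5),
$$b-I\ge(m-2)r/2\ge(2m-1)r/10\ge b/5.$$
Otherwise $\ell=u$ and the $x$-monomial is $x^nu$, with $na=2b$ and $n\ge3$. Then $I=a+c-b\le a\le2b/3$.

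### 4.2. The double cover

Let $\pi$ forget $y$. On the chart $u=1$ it is a double cover, with involution $\iota$, ramified along $y'=y+g/2=0$. Put $\Delta=\pi_*D$, so that $\pi^*\Delta=D+\iota D$ on this chart.

Let $\sigma\le I/b$ be the coefficient of $W=\{w=0\}$ in $\Delta$, and put $\tau=\min(\frac12,1-\sigma)$. The divisor $\Delta+\tau W$ on $\mathbb P(r,a,c)$ has coefficients at most 1. Using $I\le b$ and (5), its degree is at most
$$2I+(d-2b)+c/2=2a+c-(m-2)r+c/2\le2a+c.$$

Apply Lemma 2 with $\varphi=x$ and $n=a-r$ to the restriction of $\nu$, whose log discrepancy is $1+s+\nu(y')$. We obtain $x'=x-P(u,w)$ with
$$\nu(x'y')>\nu(\iota D)+\tau\nu(w).$$
Here $x'$ is either a unit or an $\iota$-invariant coordinate complementary to $y'$.

Let $k\in[1,s]$ be maximal such that $\nu_k$ is $\iota$-invariant. An $\iota$-invariant smooth curve has $\nu$-value at most $k$, so $\nu(x'y')\le k+1$. Also $\nu(\iota D)\ge\nu_k(\iota D)=\nu_k(D)$. Thus
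$$k+1>\nu_k(D)+\tau\nu(w).\tag{7}$$
We have $\nu_k(D)>k+k/s$ and $\nu(w)\ge2$. So (7) forces $k<s$ and $\tau=1-\sigma<\frac12$. By $(*)$, $T$ is reducible. By (6), $\tau\ge\frac15$.

Suppose $\eta$ divides the $\nu_j$-initial form of $w$ for all $j<s$. Then $\nu(w)\ge1+s$, and (7) gives $1>1/s+(1+s)/5$. This is false for all $s>0$.

Otherwise, let $\Omega$ be $D$ with the components of $T$ deleted. By (2), $\nu_j(\Omega)>j$ for $j<s$ close to $s$, so $\nu_k(\Omega)>k$. Near $p$, the sum of $D-\Omega$ and its conjugate is $\sigma T$. Hence $\nu_k(D-\Omega)\ge\sigma$. Now (7) gives $1>\sigma+2(1-\sigma)$, which is also false. This excludes $m\ge3$.

## 5. The case $m=2$

Now $d=2r+c\le4r$ and $I=a+b-r$. We no longer assume $a\le b$.

### 5.1. Normal forms

Put $\alpha=\nu(x)$ and $\beta=\nu(y)$. We may assume one of the following:

- **(M)** $\nu$ is monomial in $x,y$, and $\alpha/a\ge\beta/b$.
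- **(N)** $\beta=1$ and $\alpha=k$ is an integer with $2\le k<s$, $\ kb>a$ and $kb\equiv a\pmod r$.

To see this, name the variables so that $\beta=1$. If $\alpha=k<s$, then the $\nu_k$-initial form of $\eta$ is proportional to $x-\lambda y^k$ with $\lambda\neq0$. Semi-invariance gives $kb\equiv a\pmod r$. When $k=1$, arrange that $b\le a$. Whenever $kb\le a$, replace $x$ by the form $x-\lambda u^jy^k$ and repeat. The process ends in (N) or with $\nu$ monomial. In the latter case, exchange $x,y$ if necessary.

Next change $w$ to remove the terms divisible by $u^3$, then take the coefficient of $u^2$ as $w$, and finally translate $u$. This multiplies the local functions $x,y$ only by units, and gives
$$f=u^2w+ug(x,y)+h(x,y,w).$$
Both $g$ and $h_0=h(x,y,0)$ lie in $(x,y)^2$.

**Lemma 6.** *We have $\min(a,b)\le r$. If $\max(a,b)>r$, then $d=2\max(a,b)$ or $d\ge a+b+\max(a,b)$.*

*Proof.* By symmetry take $a\le b$. Suppose $a>r$. One of the $x$- and $y$-monomials is not quadratic, so $d>2r+\min(r,c)$ and $c>r$. The $w$-monomial must then be $w^2$. So $d=4r$, and the $x$- and $y$-monomials are cubic and free of $w$.

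If the $y$-monomial is $y^2u$, then $(r,a,b,d)=(2,3,3,8)$. If it is $y^3$ or $y^2x$, then $(r,a,b,c)=(3,4,4,6)$; for $y^2x$, note that the $x$-monomial forces $a=b$. Neither case is well-formed.

Thus $a\le r$. If $b>r$, the $y$-monomial cannot involve $w$. So it is $y^2$ or has degree at least $2b+a$. ∎

### 5.2. The curve $x=0$

**Lemma 7.** *If $b'=b-r>0$, then (M) holds and $\beta/\alpha>b'/a$.*

*Proof.* Here $I=a+b'$, $a\le r$ and $b'\le r$. Let $C$ be the component through $p$ of the plane curve $H_x=X\cap\{x=0\}$. Let $e\ge c$ be its degree in $\mathbb P(r,b,c)$, and let $l$ be its coefficient in $D$.

Distinct components of $H_x$ have the same intersection number on $X$ as in the plane. So $(*)$ gives $le\le I$, and
$$B:=r(D-lC)\cdot C=\frac{e\,(I+l(d-a-e))}{bc}\le\frac{Id}{bc}.$$
If $d=2b$, then $H_x$ has equation $u^2w+h(0,y,w)$ with $w\nmid h(0,y,w)$. It is then irreducible, and $l=0$. If $d\ne2b$, Lemma 6 gives $c\ge a+2b'$.

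Suppose (N) holds. Then $B>k$ by (1) and (2). Also $kb'\equiv a\pmod r$, so $kb'\ge a$.

- If $d\neq2b$, then
$$k<\frac{Id}{bc}\le\frac{a+b'}{a+2b'}\Big(2+\frac ab\Big)<3.$$
So $k=2$, $a\le2b'$ and $b\ge3a/2$. The same bound now gives $k<\frac34\cdot\frac83=2$, a contradiction.
- If $d=2b$, then $c=2b'$ and $k<1+a/b'$, so $kb'=a$. Apply Lemma 2 to $D+\frac1kH_x$ with $\varphi=y$ and $n=b'$. It gives $\nu(y-P)>1$. But $b'<\min(a,b,c)$, so $P$ is constant on the chart, a contradiction.

So (M) holds. Suppose $\alpha/\beta\ge a/b'$. Then (1) gives
$$B>1+(1-l)\alpha/\beta\ge(I-la)/b'.$$
The inequality $B>(I-la)/b'$ fails at $l=0$, because $db'\le bc$. So $l>0$, and hence $c\ge a+2b'$. The inequality then also fails at $l=I/e$, because
$$\frac{d-a}{bc}\le\frac{1-a/c}{b'}\le\frac{1-a/e}{b'}.$$
Both of its sides are affine in $l\in[0,I/e]$, a contradiction. ∎

Let $v_0$ be the monomial valuation with $v_0(x)=a$ and $v_0(y)=b$. In case (M) we have $v_0(D)>a(1+\beta/\alpha)$. In case (N) we have $v_0(D)\ge(a/k)\nu_k(D)>a$. If $b\le r$ then $I\le a$; otherwise Lemma 7 applies. In all cases
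$$\theta:=\frac{v_0(D)-I}{r}>0.$$

### 5.3. A weighted blow-up

Consider the smooth orbifold
$$Y=\{u^2w+uzg+z^2h=0\}$$
in the $\mathbb P^1$-bundle over $\mathbb P(a,b,c)$ with fibre coordinates $(u:z)$. It is the weighted blow-up of $p$, with exceptional curve $F=\{z=w=0\}$ and $\operatorname{ord}_F=v_0/r$.

Let $\tilde H$ be the pullback of $\mathcal O(1)$ from $\mathbb P(a,b,c)$, and let $\tilde D$ be the strict transform of $D$. The crepant pullback of $D$ is
$$D_Y=\tilde D+\theta F\equiv-K_Y=I\tilde H.$$

Write $g=\gamma g_1$ and $h_0=\gamma h_1$, where $\gamma=\gcd(g,h_0)$. The form $\gamma$ is squarefree because $T$ is reduced. Its irreducible factors, of degrees $e_i$, give components $L_i$ of $T$. On $Y$ these are fibres of the $\mathbb P^1$-bundle. They meet $F$ and satisfy $D_Y\cdot L_i=0$, so they all lie in $\tilde D$.

By $(*)$, therefore, $g\ne0$, and the remaining component $T_0=\{w=ug_1+zh_1=0\}$ is not in $\tilde D$. We have $\operatorname{div}(w)=F+T_0+\sum L_i$. The intersection numbers, multiplied by $ab$, are:

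| $\tilde H\cdot F=\tilde H\cdot T_0$ | $F^2$ | $F\cdot T_0$ | $F\cdot L_i=T_0\cdot L_i$ | $L_i^2$ |
|---|---|---|---|---|
| $1$ | $-r$ | $\deg g_1$ | $e_i$ | $-2e_i$ |

Let $l_i$ be the coefficient of $L_i$ in $\tilde D$. Intersecting $D_Y$ with $L_i$ and with $T_0$ gives
$$l_i\ge\theta/2,\qquad I\ge\theta\deg g_1+\sum l_ie_i\ge\theta\big(\deg g_1+\tfrac12\deg\gamma\big).\tag{8}$$

These inequalities imply $\theta\le1$. We check the cases of Lemma 6.

- If $a,b\le r$, then $\deg g\ge2\min(a,b)\ge2I$.
- If $d\ge a+b+\max(a,b)$, then $2I\le c+\min(a,b)\le c+r=\deg g$.
- If $d=2\max(a,b)$, then $I=\min(a,b)+c/2$. Also $h_0$ is monic quadratic in one variable, so $\deg\gamma$ is $0$ or $d/2$. In the first case $\deg g_1=r+c\ge I$. In the second, $\deg g_1=c/2\ge\min(a,b)$, so $I\le c\le c/2+d/4$.

Thus $v_0(D)\le a+b$, so $\nu$ is not proportional to $v_0$. Hence $\alpha/a>\beta/b$. The centre of $\nu$ on $Y$ is then the point $q=F\cap\{x=0\}$, and $D_Y$ is non-lc there. The chart at $q$ has coordinates $x,z$ and group $\mu_b$.

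Let $x^e$ be the exact power of $x$ dividing $g_1$. Let $nb$ be the degree of $g$ after all factors $x$ are removed. Put
$$\Lambda=\sum_{L_i\not\ni q}l_ie_i,\qquad R=\theta(\deg g_1-ea)+\Lambda.$$
Since $l_i\ge\theta/2$,
$$R\ge\theta nb/2,\qquad R+\Lambda\ge\theta nb.\tag{9}$$
Intersecting with $F$ gives
$$a(\tilde D\cdot F)_q\le I+r\theta-\Lambda.\tag{10}$$
There are three positions for $q$.

### 5.4. The point $q$ lies on $T_0$

Here $e\ge1$ and $x\nmid h_1$. Near $q$, the curve $T_0$ is $z=(\text{unit})\,x^e$. Intersecting with it gives
$$(\tilde D\cdot T_0)_q+\theta e+R/a\le I/a.\tag{11}$$
Since $\operatorname{mult}_qD_Y>1$, we get $I>a$. So $b'=b-r>0$ and $a\le r$.

By Lemma 7, $\nu$ is monomial. The coordinates at $p$ are $xz^{a/r}$ and $z^{b/r}$ in terms of those at $q$. Rescale $\nu$ to have weights $(1,\rho)$ in $x,z$. The inequality of Lemma 7 becomes $\rho>b'/a$, and we have $\nu(\tilde D)>1+(1-\theta)\rho$.

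If $\rho\le e$, then (1) and (11) give $1+b'/a>1+\rho$, which is false. So $\rho>e$, and they give
$$1+b'/a>e+e/\rho+R/a.$$
In particular $ea<a+b'<b+b'$. Modulo $b$ we have $ea\equiv\deg g_1=\deg h_1-r\equiv b'$. Therefore
$$ea=b',\qquad b=r+ea\ge2a,\qquad R/a<1-e/\rho.$$
Moreover $n\ge1$, since $n=0$ would give $\deg h_1=b$ and $d\in\{b,a+b\}$.

By (1), $(\tilde D\cdot F)_q>1+(1-\theta)\rho$. Substitute this and $r=b-ea$ into (10), and use (9):
$$(1-\theta)(\rho-e)<(\theta b-\Lambda)/a\le R/a<(\rho-e)/\rho.$$
So $\theta>1-1/\rho$. But (9) also gives $\theta\le2R/b\le R/a<1-1/\rho$, a contradiction.

### 5.5. The point $q$ lies on some $L_i$ but not on $T_0$

Here $e=0$, $x\mid\gamma$, $n\ge1$ and $d=r+a+nb$. The $y$-monomial is $y^jx$ or $y^jw$, and either gives $b\le r$. Put $t=r-b=a-I\ge0$.

Write $D_Y=\theta F+lL+\Omega$, where $L$ is the curve $L_i$ through $q$ and $l$ is its coefficient. By (8),
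$$a(1-l)\ge t+R.$$
We claim that $t+R\ge\theta a/2$. If $a\le r$, this follows from $R\ge\theta b/2$. If $d\ge2a+b$, it follows from (9) and $nb\ge a-t$. The remaining case of Lemma 6 is $d=2a$. Then $\gamma=x$, $R=\theta nb$ and $nb=a-r$, so $t+R\ge\theta\max(r,a-r)$. This proves the claim.

Hence $\theta\le2(1-l)$, and
$$(\Omega\cdot L)_q\le2l-\theta\le2(1-\theta).$$
By (9), $r\theta-t-\Lambda\le b\theta-\Lambda\le R\le a(1-l)$. So (10) gives
$$(\Omega\cdot F)_q\le2(1-l).$$
In particular, $\operatorname{mult}_q\Omega\le\min(2l,2-2l)\le1$.

Cheltsov's inequality [Ch, Theorem 13] states the following. If $F,L$ are smooth and transversal at $q$, $\operatorname{mult}_q\Omega\le1$, and $\theta F+lL+\Omega$ is non-lc at $q$, then $(\Omega\cdot F)_q>2(1-l)$ or $(\Omega\cdot L)_q>2(1-\theta)$. This is a contradiction.

### 5.6. The point $q$ lies on neither $T_0$ nor any $L_i$

Now $g$ contains $y^n$ with $n\ge2$, so $d=r+nb$. The map $Y\to\mathbb P(a,b,c)$ is a local isomorphism of charts at $q$, and the pushforward of $D_Y$ has degree $2I$. Corollary 3 gives $2I>a+c$, that is, $a+2b>d$.

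Hence $a>r$. Lemma 6 gives $b\le r$ and $d=2a$. Then $a<2b$ and $nb=2a-r<3b$, so $n=2$.

It follows that $r$ is even, $a$ and $b$ are odd, and $c/2=a-r$ is prime to $r$. By parity the $w$-monomial is $w^j$ or $w^ju$. So $c\mid2r$, and therefore $c=2$. Only one family remains:
$$(r,a,b,c)=(2b-2,\,2b-1,\,b,\,2),\qquad I=b+1,\qquad b\ge3\text{ odd}.$$
Here $\nu(y)=1$, since $\alpha/\beta>a/b>1$. After completing the square in $x$ and scaling,
$$f=x^2+u^2w+uy^2+\lambda_1y^2w^{b-1}+\lambda_2w^{2b-1}.$$

The curve $T$ is irreducible, and $rD\cdot T=2(1+1/b)$. So (1) and $(*)$ give $s>b$. Since $a\equiv b^2\equiv1\pmod r$, semi-invariance lets us take
$$\eta=x-\kappa y^b+O(y^{b+r}).$$
Put $\lambda=\lambda_1+\kappa^2$ and $G=X\cap\{uw+y^2=\lambda w^b\}$. Then $rD\cdot G=2b+2$.

Up to sign, the local equation of $G$ has $\nu_b$-initial form $x^2-\kappa^2y^{2b}$. By semi-invariance, its other terms have $\nu_b$-value at least $2b+r$. So for $k=\min(s,b+2)$ we have $\nu_k(G)\ge b+k$.

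No component of $G$ lies in $\{w=0\}$. Away from $w=0$, eliminating $u$ identifies $G$ with the curve
$$x^2=w^{b-1}\big(\kappa^2y^2-(\lambda^2+\lambda_2)w^b\big).$$

Suppose $G$ is irreducible. Then it is not in $D$, by $(*)$. If $k=s$, then (1) gives $(D\cdot G)_p>(1+s)(b+s)/s>2b+2$. If $k<s$, then (1) and (2) give $(D\cdot G)_p>b+k=2b+2$. Both are impossible.

So $G$ is reducible, which means $\kappa\ne0=\lambda^2+\lambda_2$. Then $G=G_1+G_2$, where the $G_i$ are smooth at $p$ and exchanged by $x\mapsto-x$. We can number them so that
$$rH\cdot G_i=1,\qquad\nu(G_2)=b,\qquad j:=\nu(G_1)\ge k.$$
If $G_1$ were not in $D$, then $b+1=rD\cdot G_1\ge\nu_k(D)>b+1$. So by $(*)$ we have $D=lG_1+\Omega$, where $\Omega$ contains neither $G_i$. Then
$$r\,\Omega\cdot G=2+2b(1-l).\tag{12}$$
If $j<s$, then (1) and (2) give $(\Omega\cdot G)_p>b+j\ge2b+2$, contradicting (12). So $j=s$, and $\nu(\Omega)>1+s(1-l)$.

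By (3) for the projection forgetting $x$, we have $rG_1\cdot G_2\ge2b-1$. Hence
$$b(1-l)<(\Omega\cdot G_2)_p\le b+1-l(2b-1),$$
and so $l<1/2$. Since $s>b\ge3$, we conclude that
$$(\Omega\cdot G)_p>\frac{(1+s(1-l))(b+s)}{s}=2+2b(1-l)+(s-b)\Big(1-l-\frac1s\Big)>2+2b(1-l).$$
This contradicts (12), and completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Ruledness is a birational invariant, so it suffices to prove the next two propositions. The first extends a computation known for blow-ups of the quadric threefold; compare [Fu].

**Proposition 8.** *Let $V$ be a smooth projective $n$-fold with $-K_V=3H$, where $H$ is ample and base point free. Let $X$ be the blow-up of $S\cap Q$, for general $S\in|H|$ and $Q\in|2H|$. Then $X$ is a smooth K-unstable Fano variety.*

*Proof.* Let $E$ be the exceptional divisor. The divisor $2H-E$ is base point free and ample over $V$. So $-K_X=H+(2H-E)$ is ample.

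Let $\tilde S\sim H-E$ be the strict transform of $S$. For $0\le t\le1$, the divisor
$$-K_X-t\tilde S=(1+t)H+(1-t)(2H-E)$$
is nef, and restricts to $(1+t)H$ on $\tilde S\cong S$. Its volume has derivative $-n(1+t)^{n-1}H^n$ and equals $2^nH^n$ at $t=1$. So the volume is $(2^{n+1}-(1+t)^n)H^n$.

For $1\le t\le3$, the volume is $(3-t)^nH^n$. Therefore
$$\int_0^3\operatorname{vol}(-K_X-t\tilde S)\,dt=\Big(2^{n+1}+\frac1{n+1}\Big)H^n>(2^{n+1}-1)H^n=(-K_X)^n.$$
On a K-semistable Fano variety this integral is at most $(-K_X)^n$ [Fu]. ∎

**Proposition 9.** *For $n\ge5$, let $V$ be a very general double cover of $\mathbb P^n$ branched in degree $2n-4$. For $n=4$, let $V$ be a very general cubic fourfold. Then $V$ satisfies the hypothesis of Proposition 8 and is not ruled.*

*Proof.* Adjunction gives $-K_V=3H$.

*The case $n\ge5$.* For $n\ge6$, non-ruledness is due to Kollár. The following argument also covers $n=5$.

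By Matsusaka's specialization theorem [Ko, IV.1.6–1.8], it suffices to treat a general cover $V_0=\{y^2=h\}$ over an algebraically closed field $k$ of characteristic 2. Since $\deg h\ge n+1$, this cover has a resolution $V'$ carrying a nonzero regular $(n-1)$-form. In affine coordinates the form is
$$\omega=\frac{dx_2\wedge\dots\wedge dx_n}{\partial h/\partial x_1};$$
see [Ko, V.5], and its use in [To] and [CTP].

Suppose $k(V_0)=k(Z)(t)$ with $Z$ smooth. Then $\omega$ is regular on $Z\times\mathbb P^1$, so it is the pullback of a nonzero top-degree form $\omega_Z$ on $Z$.

The derivation $\partial/\partial y$ has kernel $k(\mathbb P^n)$ and contracts $\omega$ to zero. It therefore kills $k(Z)$, so $k(Z)\subset k(\mathbb P^n)$. Also $t^2\in k(\mathbb P^n)$. Comparing degrees gives $k(\mathbb P^n)=k(Z)(t^2)$.

The resulting map $\mathbb P^n\dashrightarrow Z$ is thus separable, so $\omega_Z$ has nonzero pullback to $\mathbb P^n$. This pullback is also the pullback of $\omega$ along $\mathbb P^n\dashrightarrow Z\dashrightarrow V'$, where the second map is a general constant section. It is regular because $V'$ is proper. This contradicts $H^0(\mathbb P^n,\Omega^{n-1})=0$.

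*The case $n=4$.* We use the following results of [KKPY]. The cohomology of a smooth projective variety decomposes into Hodge atoms, compatibly with the grading by $p-q$. A smooth blow-up adds only atoms of its centre. A very general cubic fourfold has an atom with a nonzero part in degree $p-q=2$ that occurs in no variety of dimension at most 2.

By weak factorization, this atom occurs in every smooth projective model of $V$. Suppose that $Z\times\mathbb P^1$ is such a model. Then $Z$ is a rationally connected threefold, so $h^{2,0}(Z)=h^{3,1}(Z)=0$. Thus $Z\times\mathbb P^1$ has no cohomology with $p-q=2$, a contradiction. ∎
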